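\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Uniform counterexamples to Min-Oo's Conjecture]{Counterexamples to Min-Oo's Conjecture that are uniform in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brendle, Marques, and Neves showed that the scalar curvature of the hemisphere $S_+^n$, $n \geq 3$, can be increased without changing the metric near the equator. We show that the metric can be left unchanged on the band $\{0 \leq x_{n+1} \leq \kappa/\sqrt{n}\}$, where $\kappa>0$ is an absolute constant. This band contains a fixed fraction of the volume. We also construct metrics with scalar curvature greater than $n(n-1)+\kappa n$ whose boundary is a totally geodesic unit sphere.

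The same scale appears when one maximizes total mean curvature among fill-ins of the boundary of a spherical cap of radius $r$. The cap is not a local maximizer if $\cos r < 1/\sqrt{n-1}$, and there is no local maximizer other than the cap if $\cos r \geq 4/\sqrt{n}$.
\end{abstract}
\maketitle

\section{Introduction}

The positive mass theorem of Schoen and Yau \cite{SY} and Witten \cite{Witten} implies that a Euclidean ball is rigid: its scalar curvature cannot be increased while its boundary metric and mean curvature are preserved (see \cite{Miao}). Shi and Tam \cite{ST} proved the stronger statement that the ball has the largest total mean curvature among mean convex spin manifolds with nonnegative scalar curvature and the same boundary metric.

Min-Oo conjectured that the hemisphere is rigid in the same way. We write $\overline{g}$ for the standard metric on $S^n \subset \mathbb{R}^{n+1}$, $f$ for the coordinate function $x_{n+1}$, and $S_+^n = \{f \geq 0\}$. The conjecture was disproved in \cite{BMN}, Theorem 7:

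\begin{theorem}[S.~Brendle, F.C.~Marques, A.~Neves]
\label{bmn}
For each $n \geq 3$, there is a smooth metric on $S_+^n$ which coincides with $\overline{g}$ near the equator, and whose scalar curvature is at least $n(n-1)$ everywhere and greater than $n(n-1)$ somewhere.
\end{theorem}

Starting from these metrics, Corvino, Eichmair, and Miao \cite{CEM} and Sweeney \cite{Sweeney} produced examples with large volume and nontrivial topology.

How far from the equator can such a deformation be kept? For $0<r<\frac{\pi}{2}$, let $D_r = \{f \geq \cos r\}$. By a \emph{fill-in} of $\partial D_r$ we mean a compact connected Riemannian $n$-manifold with scalar curvature $R \geq n(n-1)$ whose boundary is isometric to $\partial D_r$ and has positive mean curvature $H$. Let $r_*(n)$ be the infimum of the radii $r$ for which there is a spin fill-in with $H \geq (n-1)\cot r$ that is not isometric to $D_r$.

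Small perturbations of a fixed cap cannot detect $r_*(n)$. Indeed, extending work of Brendle and Marques \cite{BM} and Cox, Miao, and Tam \cite{CMT}, Gong and Wei \cite{GW} showed that every $D_r$ is locally rigid. The size of the rigid neighborhood was estimated by Mondal and Yau \cite{MY1}. Zhang and Zhao \cite{ZZ} proved that $r_*(n)>0$, and Mondal and Yau \cite{MY2} obtained
\[\frac{1}{\sqrt{110\,n}} \leq r_*(n) < \frac{\pi}{2}.\]
The second inequality comes from \cite{BMN}, and we know of no earlier form of it with a specified dependence on $n$. The purpose of this paper is to provide one. The main step is the following:

\begin{theorem}
\label{thm.A}
There is an absolute constant $\kappa \in (0,1)$ such that, for every $n \geq 3$, the hemisphere $S_+^n$ carries a smooth metric $g$ with the following properties:
\begin{itemize}
\item $R_g > n(n-1) + \kappa n$ on $S_+^n$.
\item $g$ induces the standard metric on $\partial S_+^n$.
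\item $H_g \geq \kappa\sqrt{n}$ on $\partial S_+^n$.
\end{itemize}
\end{theorem}

From this we deduce a uniform version of Theorem \ref{bmn}.

\begin{theorem}
\label{thm.B}
For every $n \geq 3$, there is a smooth metric $\hat{g}$ on $S_+^n$ with the following properties:
\begin{itemize}
\item $\hat{g} = \overline{g}$ on $\{f \leq \kappa/\sqrt{n}\}$.
\item $R_{\hat{g}} > n(n-1)$ on $\{f > \kappa/\sqrt{n}\}$.
\end{itemize}
In particular, $r_*(n) \leq \frac{\pi}{2} - \frac{\kappa}{\sqrt{n}}$.
\end{theorem}

The band $\{0 \leq f \leq \kappa/\sqrt{n}\}$ contains a fraction of the volume of $S_+^n$ which is bounded below independently of $n$. Theorem \ref{thm.A} also shows that the conjecture in its original form fails by an amount which tends to infinity with $n$:

\begin{corollary}
\label{geodesic}
For every $n \geq 3$, there is a smooth metric on $S_+^n$ with scalar curvature greater than $n(n-1)+\kappa n$ whose boundary is totally geodesic and isometric to the unit sphere.
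\end{corollary}

We take from \cite{BMN}, Proposition 10, the idea of moving the equator to a mean convex hypersurface of larger area. We do not use the second order perturbation of the interior metric carried out there. Instead, we keep the round domain bounded by the hypersurface and attach a thin collar, across which the boundary metric becomes round. For a displacement of size $t/\sqrt{n}$, the mean curvature is at least of order $t\sqrt{n}$, while the collar uses up only an amount of order $t^2\sqrt{n}$. Collars built from paths of metrics with constant volume form were used by Mantoulidis and Schoen \cite{MS} in their work on the Bartnik mass.

The scale $n^{-1/2}$ also appears, with explicit constants, in the spherical analogue of the Shi--Tam inequality. Mondal and Yau \cite{MY2} proved that $D_r$ maximizes $\int H$ among spin fill-ins if $r \leq 1/\sqrt{200n}$, and left the optimal radius open. In contrast to the theorem of Gong and Wei, this inequality fails locally before the hemisphere is reached. In dimension three, it fails for every $r>\frac{\pi}{4}$.

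\begin{theorem}
\label{thm.C}
Let $n \geq 3$ and $0<\cos r<1/\sqrt{n-1}$. There are metrics $g$ on $D_r$, arbitrarily close to $\overline{g}$ in $C^\infty$, which induce the standard metric on $\partial D_r$ and satisfy
\[R_g>n(n-1), \qquad \int_{\partial D_r} H_g > \int_{\partial D_r} H_{\overline{g}}.\]
\end{theorem}

Our last result goes in the opposite direction. It imposes no condition on the topology of the fill-in or on its distance from the round metric.

\begin{theorem}
\label{thm.D}
Let $\cos r \geq 4/\sqrt{n}$, and let $(M,g)$ be a fill-in of $\partial D_r$. Suppose that $g$ is a local maximum of $\int_{\partial M} H$, in the $C^\infty$ topology, among fill-in metrics on $M$ with the same boundary metric. Then $(M,g)$ is isometric to $D_r$.
\end{theorem}

We expect that $\frac{\pi}{2}-r_*(n)$ is comparable to $n^{-1/2}$, so that Theorem \ref{thm.B} is optimal up to the value of $\kappa$. We have not proved this. The missing inequality would follow from Theorem \ref{thm.D} if the supremum of $\int H$ over all fill-ins were known to be attained when $\cos r \geq 4/\sqrt{n}$. Our constant $\kappa$ is small, and we have not computed it.

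Throughout, $d=n-1$, and $\sigma$ is the standard metric on $S^d$. Second fundamental forms $A$ of boundaries are taken with respect to the outward normal $\nu$, so that $\partial D_r$ has mean curvature $d\cot r$. Norms of tensors are Hilbert--Schmidt norms, and $A^\circ$ denotes the trace-free part of $A$.

\section{Proof of Theorem \ref{thm.A}}

We will use the gluing theorem of \cite{BMN} in the following form.

\begin{lemma}
\label{gluing}
Let $(M_1,g_1)$ be compact, and let $\Sigma=\partial M_1$ be identified isometrically with a boundary component of $(M_2,g_2)$. Suppose that $H_{g_1}>H_{g_2}$ on $\Sigma$, both computed with the normal pointing from $M_1$ to $M_2$. Suppose also that, for some constant $\lambda$, we have $R_{g_1}>\lambda$ on $M_1$ and $R_{g_2}>\lambda$ along $\Sigma$. Then $g_2$ extends to a smooth metric on $M_1\cup M_2$ with scalar curvature greater than $\lambda$ on $M_1$.
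\end{lemma}

\textbf{Proof.}
Define the smooth structure by Fermi coordinates on both sides, and extend $g_2$ smoothly by a metric $\tilde{g}$ on $M_1$. Then $\tilde{g}=g_1$ and $H_{\tilde{g}}<H_{g_1}$ along $\Sigma$. Under these hypotheses, Theorem 5 of \cite{BMN} provides, for any $\varepsilon>0$ and any neighborhood $U$ of $\Sigma$, a metric which equals $\tilde{g}$ near $\Sigma$, equals $g_1$ outside $U$, and has scalar curvature at least $\min\{R_{g_1},R_{\tilde{g}}\}-\varepsilon$ pointwise. It suffices to take $U$ and $\varepsilon$ small. \\

In the rest of this section, $C$ and the constants implicit in $O(\cdot)$ are absolute. In particular, they do not depend on $d \geq 2$. We denote by $\langle\,\cdot\,\rangle$ the average over $(S^d,\sigma)$.

\begin{proposition}
\label{eta}
There is a smooth function $\eta$ on $S^d$, invariant under $O(2)\times O(d-1)$, such that
\[\frac{1}{d}\,\Delta\eta+\eta \leq -\frac{1}{2}, \qquad \Big\langle \frac{1}{d}\,|\nabla\eta|^2-\eta^2 \Big\rangle \geq 4,\]
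and
\[|\eta| \leq C, \qquad |\nabla\eta| \leq C\sqrt{d}, \qquad |\nabla^2\eta|+|\Delta\eta| \leq Cd.\]
\end{proposition}

\textbf{Proof.}
Let $y=\sqrt{d}\,(x_1,x_2)$. A function $b$ on $\mathbb{R}^2$ defines a function $b(y)$ on $S^d$, and
\begin{equation}
\label{derivatives}
\frac{1}{d}\,|\nabla b|^2=|Db|^2-\frac{(y\cdot Db)^2}{d}, \quad \nabla^2 b=\sum_{i,j=1}^2 b_{ij}\,dy_i\otimes dy_j-(y\cdot Db)\,\sigma.
\end{equation}
Here $D$ is the Euclidean derivative. Hence
\[\mathscr{L}b:=\frac{1}{d}\,\Delta b+b=\Delta_{\mathbb{R}^2}b-\frac{1}{d}\,D^2b(y,y)-y\cdot Db+b.\]
For $0<\delta\leq\frac{1}{2}$, put $\ell=-\frac{1}{2}\log(|y|^2+\delta^2)$. On $\{|y|\leq\frac{1}{2}\}$ we have $\ell\geq\frac{1}{4}$ and $|y|\,|D\ell|+|y|^2\,|D^2\ell|\leq C$. Moreover,
\[\Delta_{\mathbb{R}^2}\sqrt{\ell}=-\frac{(4\ell\delta^2+|y|^2)\,e^{4\ell}}{4\,\ell^{3/2}} \leq -\frac{e^{2\ell}}{4\,\ell^{3/2}}.\]
Therefore $\mathscr{L}\sqrt{\ell}\leq-\frac{1}{4}\,\ell^{-3/2}e^{2\ell}+\sqrt{\ell}+C\leq C$ on this disk. Let $\zeta$ be a radial cut-off function which equals $1$ for $|y|\leq\frac{1}{4}$ and has support in $\{|y|<\frac{1}{2}\}$. Then $\mathscr{L}(\zeta\sqrt{\ell})\leq C_0$ for a constant $C_0>0$ independent of $d$ and $\delta$. We define
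\[\eta=-1+\frac{\zeta\sqrt{\ell}}{2C_0},\]
so that $\mathscr{L}\eta\leq-\frac{1}{2}$.

The distribution of $y$ on $S^d$ has density $\frac{d-1}{2\pi d}\,(1-|y|^2/d)^{(d-3)/2}$. On $\{|y|\leq\frac{1}{2}\}$, this lies between two positive absolute constants. Since $\ell\leq\log(1/|y|)$, the average $\langle\eta^2\rangle$ is bounded independently of $d$ and $\delta$. On the other hand,
\[\Big\langle\frac{1}{d}\,|\nabla\eta|^2\Big\rangle\geq\frac{1}{C}\int_{\{|y|\leq 1/4\}}\frac{|y|^2}{\ell\,(|y|^2+\delta^2)^2}\,dy.\]
By Fatou's lemma, the right hand side tends to infinity as $\delta\to0$. We may therefore fix $\delta$, independently of $d$, so that the second inequality holds. The remaining bounds now follow from \eqref{derivatives} and the formula for $\mathscr{L}$. \\

Write $\overline{g}=d\varphi^2+\cos^2\varphi\,\sigma$, where $\varphi$ is the latitude. For small $t\geq0$, let
\[\phi=-\frac{t\,\eta}{\sqrt{d}}, \qquad \Omega_t=\{\varphi\geq\phi\}\subset S^n.\]
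The boundary of $\Omega_t$ is a graph over $S^d$, with induced metric
\[\gamma_t=\cos^2\phi\,\sigma+d\phi\otimes d\phi.\]
We define $J_t$ and $\varrho(t)>0$ by $d\!\vol_{\gamma_t}=e^{J_t}\,d\!\vol_\sigma$ and $\varrho(t)^d=\langle e^{J_t}\rangle$.

\begin{proposition}
\label{hypersurface}
There is an absolute constant $t_0>0$ such that the following statements hold for $0\leq t\leq t_0$:
\begin{itemize}
\item The mean curvature of $\partial\Omega_t$ is at least $\frac{1}{3}\,t\sqrt{d}$.
\item $R_{\gamma_t}\geq d(d-2)$.
\item $1+t^2\leq\varrho(t)^d\leq1+Ct^2$.
\item $|J_t|\leq1$ and $|\partial_tJ_t|+|\partial_t\gamma_t|\leq Ct$.
\end{itemize}
\end{proposition}

\textbf{Proof.}
By Proposition \ref{eta}, we have $|\phi|\leq Ct/\sqrt{d}$, $|\nabla\phi|\leq Ct$, and $|\nabla^2\phi|+|\Delta\phi|\leq Ct\sqrt{d}$. The second fundamental form of $\partial\Omega_t$ is
\[A=W^{-1}\big(\nabla^2\phi+\sin\phi\cos\phi\;\sigma+2\tan\phi\;d\phi\otimes d\phi\big),\]
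where $W^2=1+|\nabla\phi|^2/\cos^2\phi$. In particular, $|A|\leq Ct\sqrt{d}$. The inverse of $\gamma_t$ differs from $\cos^{-2}\phi\;\sigma^{-1}$ by a tensor of rank one and norm $O(t^2)$. Consequently,
\[H=\Delta\phi+d\cdot\phi+O(t^3\sqrt{d})\geq\tfrac{1}{2}\,t\sqrt{d}-Ct^3\sqrt{d}.\]
This proves the first statement. The second follows from the Gauss equation $R_{\gamma_t}=d(d-1)+H^2-|A|^2$. Next, we have
\[J_t=d\cdot\log\cos\phi+\log W=\frac{t^2}{2}\Big(\frac{1}{d}\,|\nabla\eta|^2-\eta^2\Big)+O(t^4),\]
which gives the third statement and the bound for $J_t$. The last estimate is obtained by differentiating the explicit formulas for $J_t$ and $\gamma_t$, using $|\sigma|=\sqrt{d}$. \\

We next apply Moser's argument \cite{Moser} to make the volume form constant. The point is that this can be done with a bound independent of the dimension.

\begin{proposition}
\label{path}
There is a smooth isotopy $\Phi_t$ of $S^d$, $0\leq t\leq t_0$, such that the metrics $\tilde{\gamma}_t=\varrho(t)^{-2}\,\Phi_t^*\gamma_t$ satisfy
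\[\tilde{\gamma}_0=\sigma, \quad d\!\vol_{\tilde{\gamma}_t}=d\!\vol_\sigma, \quad R_{\tilde{\gamma}_t}\geq d(d-2), \quad |\partial_t\tilde{\gamma}_t|_{\tilde{\gamma}_t}\leq Ct.\]
\end{proposition}

\textbf{Proof.}
Let $m(t)=\partial_t\log(\varrho^d)$. This is the $\gamma_t$-average of $\partial_tJ_t$, so $|m(t)|\leq Ct$. Let $Y_t$ be the unique gradient vector field on $(S^d,\gamma_t)$ with
\[\dv_{\gamma_t}Y_t=m(t)-\partial_tJ_t,\]
and let $\Phi_t$ be its flow, with $\Phi_0=\mathrm{id}$. Then $\Phi_t^*d\!\vol_{\gamma_t}=\varrho(t)^d\,d\!\vol_\sigma$. Since $\varrho\geq1$, the first three assertions follow. Moreover,
\[|\partial_t\tilde{\gamma}_t|_{\tilde{\gamma}_t}\leq\frac{2\,|m(t)|}{\sqrt{d}}+\sup|\partial_t\gamma_t|_{\gamma_t}+2\sup|\nabla^{\gamma_t}Y_t|_{\gamma_t}.\]
It remains to estimate the last term.

Define $\theta\in[0,\frac{\pi}{2}]$ by $\sin^2\theta=x_1^2+x_2^2$. Then $\phi=\phi(\theta)$, and
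\[\gamma_t=(\cos^2\phi+\phi'^2)\,d\theta^2+\cos^2\phi\,\big(\sin^2\theta\;g_{S^1}+\cos^2\theta\;g_{S^{d-2}}\big).\]
By symmetry, $Y_t=\psi(\theta)\,\partial_\theta$. The function $e^{J_t}\,\psi\,\sin\theta\cos^{d-2}\theta$ vanishes at $0$ and at $\frac{\pi}{2}$, and its derivative is bounded in absolute value by $Ct\sin\theta\cos^{d-2}\theta$. Integrating from $\frac{\pi}{2}$, we obtain
\[|\psi|\leq\frac{Ct}{d}\,\cot\theta.\]
If $\sin^2\theta\leq1/d$, then $\cos^{d-2}\theta\geq e^{-1/2}$, and integrating from $0$ gives $|\psi|\leq Ct\sin\theta$. These two estimates imply that
\[|\psi|\tan\theta\leq\frac{Ct}{d}, \qquad |\psi|\cot\theta\leq Ct, \qquad |\psi|\leq\frac{Ct}{\sqrt{d}}\]
for all $\theta$. We also have $|\phi'\tan\phi|\leq C/\sqrt{d}$.

The symmetric endomorphism $\nabla^{\gamma_t}Y_t$ has the eigenvalue
\[\psi\,(\cot\theta-\phi'\tan\phi)=O(t)\]
in the direction of $S^1$, and the eigenvalue
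\[-\psi\,(\tan\theta+\phi'\tan\phi)=O(t/d)\]
in the $d-2$ directions tangent to $S^{d-2}$. Its trace is $O(t)$, so the remaining eigenvalue is $O(t)$ as well. Thus $|\nabla^{\gamma_t}Y_t|\leq Ct$. \\

We now construct the collar. Let $\Lambda>0$, and let $0<t\leq\min\{t_0,\frac{1}{20\Lambda}\}$. Put $l=t^2/\sqrt{d}$, and for $s\in[0,l]$ define
\[\tau(s)=t\,\Big(1-\frac{s}{l}\Big), \qquad h(s)=\frac{t\sqrt{d}}{4}-\Lambda\,s\,d.\]
Note that $\frac{1}{5}\,t\sqrt{d}\leq h\leq\frac{1}{4}\,t\sqrt{d}$. Let $a(s)$ solve $a'/a=h/d$ with $a(0)=\varrho(t)$, and consider the metric
\[g_c=ds^2+a(s)^2\,\tilde{\gamma}_{\tau(s)}\]
on $[0,l]\times S^d$.

\begin{proposition}
\label{collar}
There is an absolute constant $\Lambda$ such that $R_{g_c}>n(n-1)$ whenever $t$ is smaller than a suitable absolute constant.
\end{proposition}

\textbf{Proof.}
The metrics $\tilde{\gamma}_\tau$ all have the same volume form. Hence the slice $\{s\}\times S^d$ has constant mean curvature $h(s)$ with respect to $\partial_s$. By Proposition \ref{path}, its second fundamental form satisfies
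\[|A^\circ|=\tfrac{1}{2}\,|\tau'|\,|\partial_\tau\tilde{\gamma}_\tau|\leq C\,\frac{t^2}{l}=C\sqrt{d},\]
where $C$ does not depend on $\Lambda$ or $t$. For small $t$, we have $a^d\leq(1+Ct^2)\,e^{t^3/4}\leq e^{1/2}$, hence $a^{-2}\geq1-\frac{1}{d}$. Therefore,
\begin{align*}
R_{g_c}&=a^{-2}R_{\tilde{\gamma}_\tau}-2h'-\frac{d+1}{d}\,h^2-|A^\circ|^2 \\
&\geq(d-1)(d-2)+2\Lambda d-d-Cd \\
&\geq n(n-1)+(2\Lambda-5-C)\,d.
\end{align*}
We choose $\Lambda$ so that $2\Lambda>5+C$. \\

Fix $\Lambda$ and $t\leq\frac{1}{4}$ as in Proposition \ref{collar}, independently of $n$. The inner boundary of the collar is isometric to $\partial\Omega_t$ by means of $\Phi_t$. Its mean curvature $\frac{1}{4}\,t\sqrt{d}$ is less than that of $\partial\Omega_t$. By Lemma \ref{gluing}, for any $\lambda<n(n-1)$ the metric $g_c$ extends over $\Omega_t$ with scalar curvature greater than $\lambda$. Since $\Phi_t$ is isotopic to the identity, the resulting manifold can be identified with $S_+^n$ so that its boundary metric is $a(l)^2\sigma$. We have
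\[a(l)^2\geq(1+t^2)^{2/d}\geq1+\frac{t^2}{d}.\]
Dividing the metric by $a(l)^2$, we obtain a metric $g$ with unit round boundary such that
\[R_g>\lambda\,\Big(1+\frac{t^2}{n-1}\Big), \qquad H_g\geq\frac{t\sqrt{n-1}}{5}.\]
If $\lambda$ is close enough to $n(n-1)$, this proves Theorem \ref{thm.A} with $\kappa=t^2/2$.

\section{Proof of Theorem \ref{thm.B} and Corollary \ref{geodesic}}

Let $g$ be the metric of Theorem \ref{thm.A}, and define $r$ by $\cos r=\kappa/\sqrt{n}$. In terms of $\rho=\sqrt{1-f^2}$, the standard metric on the open hemisphere is $(1-\rho^2)^{-1}d\rho^2+\rho^2\sigma$. Choose a smooth function $m(\rho)$ with $m=0$ for $\rho\geq\sin r$ and $m'<0$ for $\rho<\sin r$. The metric
\[\tilde{g}=\frac{d\rho^2}{1-\rho^2+m(\rho)\,\rho^{2-n}}+\rho^2\sigma\]
agrees with $\overline{g}$ for $\rho\geq\sin r$. For $0<\rho<\sin r$, it satisfies
\[R_{\tilde{g}}=n(n-1)-(n-1)\,\rho^{1-n}\,m'(\rho)>n(n-1).\]
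Since $(n-1)\cos r<\kappa\sqrt{n}$, we can find $\rho_1<\sin r$ such that the mean curvature of $\{\rho=\rho_1\}$ with respect to $\tilde{g}$ satisfies
\[\frac{n-1}{\rho_1}\,\sqrt{1-\rho_1^2+m(\rho_1)\,\rho_1^{2-n}}<\frac{\kappa\sqrt{n}}{\rho_1}.\]
The metric $\rho_1^2\,g$ has scalar curvature greater than $n(n-1)$, boundary metric $\rho_1^2\sigma$, and mean curvature at least $\kappa\sqrt{n}/\rho_1$. We glue it to $(\{\rho\geq\rho_1\},\tilde{g})$ using Lemma \ref{gluing} with $\lambda=n(n-1)$. This gives the metric $\hat{g}$. Restricting $\hat{g}$ to $D_r$, we obtain $r_*(n)\leq r\leq\frac{\pi}{2}-\frac{\kappa}{\sqrt{n}}$. Theorem \ref{thm.B} is proved.

To prove Corollary \ref{geodesic}, consider the metric $ds^2+\cos^2(2s)\,\sigma$ on $[-\delta,0]\times S^d$. The slice $\{s=0\}$ is totally geodesic, and the scalar curvature there is $n(n-1)+6(n-1)$. If $\delta$ is small, then the scalar curvature exceeds $n(n-1)+\kappa n$ throughout, and the slice $\{s=-\delta\}$ has mean curvature less than $\kappa\sqrt{n}$. We glue this collar to $(S_+^n,\cos^2(2\delta)\,g)$ using Lemma \ref{gluing} with $\lambda=n(n-1)+\kappa n$.

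\section{Proof of Theorem \ref{thm.C}}

Write $\overline{g}=ds^2+\sin^2s\;\sigma$ on $D_r$, so that $f=\cos s$, and let $h(s)=d\cot s$. For a metric $g$ which induces the standard metric on $\partial D_r$, we put
\[\mathscr{F}(g)=\int_{D_r}f\,(R_g-n(n-1))\,d\!\vol_g+2\cos r\int_{\partial D_r}H_g.\]
We vary the lapse and the shift, following the computation of Gong and Wei \cite{GW}, Section 3. They require the first variation of the boundary mean curvature to vanish. We let it oscillate rapidly.

Let $Y$ be a spherical harmonic on $S^d$ with $\Delta Y=-k^2Y$ and $\int Y^2=1$, where $k$ is large. Let $w(s)=\zeta(k(r-s))$, where $\zeta$ is a fixed smooth function with $\zeta(0)=1$ which vanishes on $[1,\infty)$. We define
\[u=-\frac{\sin^2s}{k^2-d}\,(w'+n\,w\cot s), \qquad v=\frac{hu-w}{k^2}.\]
With $N=1+tuY$ and $\beta=v\,\nabla^\sigma Y$, let
\[g(t)=N^2\,ds^2+\sin^2s\;\sigma_{ij}\,(dx^i+t\beta^i\,ds)\,(dx^j+t\beta^j\,ds).\]
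This metric agrees with $\overline{g}$ for $s\leq r-\frac{1}{k}$, and it induces the metric $\gamma=\sin^2s\;\sigma$ on each level set of $s$.

\begin{proposition}
\label{second.variation}
We have $R_{g(t)}=n(n-1)+O(t^2)$ and $\mathscr{F}(g(t))=\mathscr{F}(\overline{g})+B\,t^2+O(t^3)$, where
\[B=\frac{(1-(n-1)\cos^2r)\,\sin^nr}{k^2}+O(k^{-3})\]
as $k\to\infty$ with $n$ and $r$ fixed.
\end{proposition}

\textbf{Proof.}
The level sets of $s$ have unit normal $\nu=N^{-1}(\partial_s-t\beta)$ and satisfy
\[H=\frac{h-t\dv\beta}{N}=h-\frac{twY}{N}, \qquad |A^\circ|^2=\frac{t^2v^2}{N^2}\,|(\nabla^2Y)^\circ|_\sigma^2.\]
Moreover,
\[R_{g(t)}=R_\gamma-H^2-|A|^2-2\,\nu(H)-2N^{-1}\Delta_\gamma N.\]
Differentiating at $t=0$ gives
\[\frac{\partial}{\partial t}R_{g(t)}\Big|_{t=0}=2\,\Big(w'+n\,w\cot s+\frac{k^2-d}{\sin^2s}\,u\Big)\,Y=0.\]
We now insert the formula for $R_{g(t)}$ into $\mathscr{F}$ and integrate the term $\nu(H)$ by parts. The boundary terms at $s=r$ cancel. With $\vartheta=\frac{d-1}{d}$, we find that $\mathscr{F}(g(t))$ equals
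\[\int_0^r\!\!\int_{S^d}\Big[fN\,\big(R_\gamma-n(n-1)+\vartheta H^2-|A^\circ|^2\big)-2H\sin s\Big]\sin^ds\;d\!\vol_\sigma\,ds.\]
The terms of order $t$ vanish because $\int Y=0$. Bochner's formula gives $\int|(\nabla^2Y)^\circ|^2=\vartheta k^2(k^2-d)$. Hence the coefficient of $t^2$ is
\[B=\int_0^r\Big[\vartheta\cos s\,\Big(w^2-\Big(1-\frac{d}{k^2}\Big)(w-hu)^2\Big)-2uw\sin s\Big]\sin^ds\,ds.\]
The integrand is supported in an interval of length $1/k$, on which $w=O(1)$ and $u=-k^{-2}\,w'\sin^2s+O(k^{-2})=O(k^{-1})$. Thus
\[B=-\frac{2}{k^2}\int_0^r(\vartheta h\cos s-\sin s)\,ww'\,\sin^{d+2}s\,ds+O(k^{-3}).\]
Since $\vartheta h\cos s-\sin s=((n-1)\cos^2s-1)/\sin s$ and $\int_0^rww'\,ds=\frac{1}{2}$, this proves the proposition. \\

Suppose now that $(n-1)\cos^2r<1$, and fix $k$ so large that $B>0$. Write $R_{g(t)}=n(n-1)+t^2Q+O(t^3)$, and choose $\delta>0$ with $\delta\int_{D_r}f<B$. The first Dirichlet eigenvalue of $D_r$ is greater than $n$. Hence there is a function $\psi$ with
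\[(n-1)(\Delta\psi+n\psi)=Q-\delta, \qquad \psi|_{\partial D_r}=0.\]
The metric $\hat{g}(t)=g(t)+t^2\psi\,\overline{g}$ has scalar curvature $n(n-1)+\delta t^2+O(t^3)$. By Green's formula, the derivative of $\mathscr{F}$ at $\overline{g}$ in the direction $\psi\,\overline{g}$ is
\[-(n-1)\int_{D_r}f\,(\Delta\psi+n\psi)+(n-1)\cos r\int_{\partial D_r}\partial_\nu\psi=0.\]
Therefore $\mathscr{F}(\hat{g}(t))=\mathscr{F}(\overline{g})+Bt^2+O(t^3)$, that is,
\[2\cos r\int_{\partial D_r}(H_{\hat{g}(t)}-H_{\overline{g}})=\Big(B-\delta\int_{D_r}f\Big)\,t^2+O(t^3).\]
For small $t>0$, the metric $\hat{g}(t)$ has the properties stated in Theorem \ref{thm.C}.

\section{Proof of Theorem \ref{thm.D}}

Let $(M,g)$ be as in Theorem \ref{thm.D}, and put $\Sigma=\partial M$, $c=\cos r$, and $\rho=\sin r$. Thus $nc^2\geq16$. The first step is a Lagrange multiplier argument of a familiar kind (cf. \cite{Corvino}, \cite{MST}).

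\begin{proposition}
\label{static}
There is a smooth positive function $V$ on $M$ such that $V=1$ on $\Sigma$, $\Delta V=-nV$, and $V\Ric=\nabla^2V+nVg$.
\end{proposition}

\textbf{Proof.}
Let $Z=\{R_g=n(n-1)\}$. We consider symmetric two-tensors $h$ whose restriction to $T\Sigma$ vanishes, and denote by $R'(h)$ and $H'(h)$ the linearized scalar and mean curvature. Since $g$ is a local maximum, no such $h$ satisfies both $R'(h)>0$ on $Z$ and $\int_\Sigma H'(h)>0$. By the Hahn--Banach theorem, there are a measure $\mathfrak{m}\geq0$ on $Z$ and a number $\alpha\geq0$, not both zero, such that
\[\int_ZR'(h)\,d\mathfrak{m}+2\alpha\int_\Sigma H'(h)=0\]
for all such $h$. In the interior, $\mathfrak{m}$ is a distributional solution of
\[\nabla^2V-(\Delta V)\,g-V\Ric=0.\]
The trace of this equation is elliptic, so $\mathfrak{m}$ has a smooth density $V\geq0$ there. Along geodesics, $V$ satisfies a linear ordinary differential equation, and hence it extends smoothly to $\Sigma$.

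Green's formula gives $\int_MV\,R'(h)+2\int_\Sigma V\,H'(h)=0$. Consequently,
\[\int_\Sigma R'(h)\,d\mathfrak{m}+2\int_\Sigma(\alpha-V)\,H'(h)=0.\]
Take $h=\psi g$ with $\psi|_\Sigma=0$. The first two normal derivatives of $\psi$ are arbitrary, so $\mathfrak{m}(\Sigma)=0$ and $V|_\Sigma=\alpha$. In particular, $V$ is not identically zero. Since $V$ is supported in $Z$, the traced equation reads $\Delta V=-nV$. Hence $V>0$ in the interior.

If $\alpha=0$, then $\nabla^2V=0$ along $\Sigma$, and $\partial_\nu V<0$ by the Hopf lemma. This forces $\Sigma$ to be totally geodesic, contrary to $H>0$. Thus $\alpha>0$, and we may divide by $\alpha$. \\

By Proposition \ref{static}, the manifold $X=M\times S^1$ with the metric $g_X=g+V^2\,d\tau^2$ is Einstein with $\Ric=n\,g_X$. From now on, derivatives are taken on $X$, and a subscript $\nu$ denotes the normal derivative. Note that $\Delta\log V=-n$.

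Let $q=-V_\nu$. The mean curvature of $\partial X$ is $K=H-q$. For the cap $D_r$, the values of $H$ and $K$ are
\[H_0=\frac{(n-1)\,c}{\rho}, \qquad K_0=\frac{nc^2-1}{c\rho}.\]
Put $E=R_\Sigma-n(n-1)=(n-1)(nc^2-2)/\rho^2$. The Gauss equation for $\partial X$ is $K^2=E+|A|^2+q^2$, where $A$ is the second fundamental form of $\Sigma$. Equivalently, $2HK=E+H^2+|A|^2$. Since $H>0$, it follows that
\begin{equation}
\label{gauss}
K\geq\frac{E}{2H}+\frac{nH}{2(n-1)}\geq K_*:=\frac{\sqrt{n(nc^2-2)}}{\rho}.
\end{equation}

\begin{lemma}
\label{G}
The first Dirichlet eigenvalue of $X$ is greater than $2(n+2)$. Let $G$ be the solution of $\Delta G+2(n+2)\,G=0$ with boundary value $G_0=c^2-\frac{2}{n+2}$. Then $G\geq G_0$, and the function $z=-G_\nu/(2c)$ satisfies $0\leq z\leq2$.
\end{lemma}

\textbf{Proof.}
Let $s$ be the distance to $\partial X$. The Laplacian comparison theorem and \eqref{gauss} give $\Delta s\leq-K_*$ in the sense of distributions. Put $j=3(n+2)/K_*$. Since $K_*^2\geq14n$ and $n>16$, we have $jK_*-j^2>2(n+2)$. Hence $e^{js}$ is a positive strict supersolution for $\Delta+2(n+2)$. This proves the eigenvalue bound, and the maximum principle yields $G_0\leq G\leq G_0\,e^{js}$. Therefore,
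\[0\leq z\leq\frac{jG_0}{2c}\leq\frac{3}{2}\,\sqrt{\frac{nc^2}{nc^2-2}}<2,\]
as claimed. \\

We identify $\Sigma$ with the sphere of radius $\rho$ in $\mathbb{R}^n$, and denote its position vector by $\rho\,\omega$. By Lemma \ref{G}, there is a unique map $u:X\to\mathbb{R}^n$ with $\Delta u+(n+1)\,u=0$ and $u=\rho\,\omega$ on $\partial X$. Both $u$ and $G$ are invariant under $S^1$. Let
\[w=c^2-\frac{2}{n}, \qquad b=2c\,(wK_0-c\rho).\]

\begin{proposition}
\label{first.identity}
We have
\[\int_{\partial X}\Big[wH+(wK-cz)\,|u_\nu|^2-b\;u_\nu\cdot\omega-cz\,\big((n+1)c^2-2\big)\Big]\leq0.\]
\end{proposition}

\textbf{Proof.}
Let $P=|\nabla u|^2+|u|^2$ and $Q=P-(n+2)\,|u|^2$. (Functions of the first type were used by Hang and Wang \cite{HW}.) Writing $\Theta=|\nabla^2u+u\,g_X|^2$, we obtain from Bochner's formula
\[\Delta P=2\Theta, \qquad \Delta Q+2(n+2)\,Q=2\Theta.\]
Hence
\[\dv\big(G\,\nabla Q-Q\,\nabla G-(G_0-w)\,\nabla P\big)=2\,(G-G_0+w)\,\Theta\geq0.\]
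Integration gives
\begin{equation}
\label{flux}
\int_{\partial X}\Big[\frac{w}{2}\,P_\nu-(n+2)\,G_0\,\rho\;u_\nu\cdot\omega+cz\,Q\Big]\geq0.
\end{equation}
On $\partial X$, we have $Q=|u_\nu|^2+(n+1)c^2-2$ and
\[\nabla^2u(\nu,\nu)=\Big(\frac{n-1}{\rho^2}-(n+1)\Big)\,u-K\,u_\nu.\]
Moreover, $\sum_aA(\nabla^\Sigma u^a,\nabla^\Sigma u^a)=H$, since $u|_\Sigma$ is an isometric embedding. Integrating the tangential terms by parts, we obtain
\[\frac{1}{2}\int_{\partial X}P_\nu=\int_{\partial X}\Big[\Big(\frac{2(n-1)}{\rho}-n\rho\Big)\,u_\nu\cdot\omega-K\,|u_\nu|^2-H\Big].\]
We substitute this into \eqref{flux} and use the identity
\[w\,\Big(\frac{2(n-1)}{\rho}-n\rho\Big)-(n+2)\,G_0\,\rho=b.\]
This proves the proposition. \\

Let $U=(G+\frac{2}{n+2})^{1/2}$, so that $U=c$ and $U_\nu=-z$ on $\partial X$. On the cap, $U$ is the function $f$. Let $e$ be the unit vector field tangent to $S^1$, and put
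\[\Pi=|\nabla U|^2+U^2-1, \qquad T=\nabla^2U+U\,g_X-U^{-1}\,e\otimes e.\]

\begin{proposition}
\label{second.identity}
We have
\[\int_{\partial X}\Big[c^2Kz^2-cz^3+cz\,\big(3-(n+1)c^2\big)-c^2q\Big]=-\int_X\big(U^2|T|^2+\Pi^2\big).\]
\end{proposition}

\textbf{Proof.}
The equation for $G$ becomes $U\Delta U=1-(n+1)\,U^2-\Pi$. Let $\beta=\nabla^2U(e,e)=\nabla\log V\cdot\nabla U$. Bochner's formula gives
\begin{align*}
\frac{1}{2}\,\Delta\Pi+\frac{\nabla U\cdot\nabla\Pi}{U}
&=|\nabla^2U|^2+\frac{(\Pi-1)\,|\nabla U|^2}{U^2}+U\Delta U \\
&=|T|^2+\frac{\Pi^2+2U\beta+2U^2-2}{U^2}.
\end{align*}
In addition, $\dv(U^2\nabla\log V-U\nabla U)=2U\beta+2U^2-2$. Therefore,
\[\dv\Big(\frac{1}{2}\,U^2\nabla\Pi-U^2\nabla\log V+U\nabla U\Big)=U^2|T|^2+\Pi^2.\]
On $\partial X$, we have $\nabla^2U(\nu,\nu)=\Delta U+Kz$, and so
\[\frac{1}{2}\,U^2\,\Pi_\nu=-cz\,\big(2-(n+1)c^2-z^2+cKz\big).\]
The divergence theorem completes the proof. \\

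Let $\mathscr{B}$ be the sum of the boundary integrands in Propositions \ref{first.identity} and \ref{second.identity}.

\begin{proposition}
\label{pointwise}
We have $\mathscr{B}\geq0$ at each point of $\partial X$.
\end{proposition}

\textbf{Proof.}
Put
\[\xi=z-\rho, \quad v=u_\nu-c\,\omega, \quad S=(\xi^2+|v|^2)^{1/2}, \quad \mu=c^2+c^2z^2+w\,|u_\nu|^2,\]
and let $\mu_0=2c^2(1-\frac{1}{n})$ be the value of $\mu$ when $S=0$. Using $q=H-K$ and expanding, we obtain the identity
\[\mathscr{B}=\mu\,(K-K_0)-\frac{2}{n}\,(H-H_0)+\mathscr{B}_0,\]
where
\[\mathscr{B}_0=c\,(cK_0-2\rho-z)\,\xi^2+(wK_0-cz)\,|v|^2-2c^2\,\xi\;v\cdot\omega.\]
The hypothesis $nc^2\geq16$ implies
\[cK_0\geq15, \quad (n-1)c^2\geq15, \quad \frac{w}{c^2}\geq\frac{7}{8}, \quad \frac{E}{H_0^2}\geq\frac{7}{8}, \quad \frac{K_0}{H_0}\geq\frac{15}{16}.\]
Since $z\leq2$, it follows that
\[\mathscr{B}_0\geq(c^2K_0-5c)\,\xi^2+\Big(\frac{7}{8}\,c^2K_0-3c\Big)\,|v|^2\geq\frac{2}{3}\,c^2K_0S^2.\]
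The first inequality in \eqref{gauss} can be written as $K-K_0\geq m_1+m_2$, where
\[m_1=\frac{H-H_0}{(n-1)\,c^2}, \qquad m_2=\frac{E\,(H-H_0)^2}{2HH_0^2}.\]
Since $\mu_0m_1=\frac{2}{n}(H-H_0)$ and $\mu\geq c^2$, we conclude that
\begin{equation}
\label{lower.bound}
\mathscr{B}\geq c^2m_2+(\mu-\mu_0)\,m_1+\frac{2}{3}\,c^2K_0S^2.
\end{equation}

If $H\geq2H_0$, then $m_2\geq\frac{7}{32}(H-H_0)\geq m_1>0$. As $\mu-\mu_0\geq-c^2$, the right hand side of \eqref{lower.bound} is nonnegative.

If $0<H\leq2H_0$, then $|m_1|\leq\frac{1}{c\rho}\leq\frac{1}{15}K_0$, and
\[\frac{2m_1^2}{K_0}\leq\frac{(H-H_0)^2}{100\,H_0}\leq m_2.\]
Moreover, $|\mu-\mu_0|\leq c^2(2S+S^2)$. Hence
\[|(\mu-\mu_0)\,m_1|\leq c^2\Big(\frac{2m_1^2}{K_0}+\frac{K_0S^2}{2}+\frac{K_0S^2}{15}\Big)\leq c^2m_2+\frac{2}{3}\,c^2K_0S^2.\]
Again \eqref{lower.bound} gives $\mathscr{B}\geq0$. \\

Propositions \ref{first.identity}, \ref{second.identity}, and \ref{pointwise} together imply that $T=0$ and $\Pi=0$. Regarded as a function on $M$, $U$ therefore satisfies $\nabla^2U=-Ug$ and $|\nabla U|^2+U^2=1$. It equals $c$ on $\Sigma$ and, being strictly superharmonic, is greater than $c$ in the interior. At an interior maximum point $o$ we have $U=1$, so $U=\cos s$ along every unit speed geodesic issuing from $o$. These geodesics follow the gradient lines of $U$ and reach $\Sigma$ exactly at $s=r$. In polar coordinates about $o$, the equation $\nabla^2U=-Ug$ gives $g=ds^2+\sin^2s\;\sigma$. Thus $(M,g)$ is isometric to $D_r$, and Theorem \ref{thm.D} is proved.

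\end{document}
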